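\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tU}{\mathsf U}
\newcommand{\tV}{\mathsf V}
\newcommand{\tA}{\mathsf{AND}}
\newcommand{\tO}{\mathsf{OR}}

\title{\bf\Large A Complete Intersection Theorem for the $p$-Spectral Radius with Fixed $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

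\begin{document}
\maketitle

\begin{abstract}
For every $p>1$, Keevash, Lenz, and Mubayi showed that the $t$-star has the largest $p$-spectral radius among $t$-intersecting $k$-uniform families on a sufficiently large ground set, and they asked what happens for all $n$.

We answer this question outside two strips of bounded width. For each $p>1$ there is a constant $c_p$, independent of $k$, such that for $t\ge c_p$ and $n\ge 2k-t+c_p$ every extremal family is a Frankl family
\[
\left\{F\in\tbinom{[n]}k:|F\cap[t+2r]|\ge t+r\right\}.
\]
This includes the Friedman--Wigderson eigenvalue $p=2$, and one may take $c_p=2$ once $p$ exceeds an absolute constant. The same conclusion holds for every $t\ge1$ when $n\ge t+1+3^{p/(p-1)}(k-t)$.

We also show that, for fixed $p$, the threshold on $n$ beyond which the star is extremal has order $t^{p/(p-1)}(k-t)$.
\end{abstract}

\section{Introduction}

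Write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and let $\binom{[n]}k$ be the collection of $k$-subsets of $[n]$. The members of a family $\F\subseteq\binom{[n]}k$ are its \textit{edges}, and $\F$ is \textit{$t$-intersecting} if any two edges share at least $t$ vertices. To exclude trivial cases, we always assume $1\le t<k$ and $n>2k-t$.

Erd\H{o}s, Ko, and Rado \cite{EKR} proved that for large $n$ no $t$-intersecting family is larger than a $t$-star, the family of all $k$-sets through $t$ fixed vertices. Wilson \cite{Wilson} established this in the exact range $n\ge(t+1)(k-t+1)$. Below that range the following constructions are needed.

\begin{definition}
For $0\le r\le k-t$, the $r$th \textit{Frankl family} is
\[
\A_r=\left\{F\in\tbinom{[n]}k:|F\cap[t+2r]|\ge t+r\right\}.
\]
Thus $\A_0$ is a $t$-star and $\A_{k-t}=\binom{[2k-t]}k$.
\end{definition}

\begin{theorem}[Ahlswede--Khachatrian \cite{AK}]\label{thm:AK}
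Every $t$-intersecting family $\F\subseteq\binom{[n]}k$ satisfies $|\F|\le\max_r|\A_r|$.
\end{theorem}

We study the spectral form of this complete intersection theorem. Put $x^F=\prod_{i\in F}x_i$ and $P_\F(x)=\sum_{F\in\F}x^F$. The \textit{$p$-spectral radius} of $\F$ is
\[
\lambda_p(\F)=k!\max\Big\{P_\F(x):x_i\ge0,\ \sum_i x_i^p=1\Big\}.
\]
For $p=2$ this is the largest eigenvalue in the sense of Friedman and Wigderson \cite{FW}. Up to normalization, $p=k$ gives the adjacency-tensor spectral radius \cite{CD}, $p=1$ gives the Lagrangian, and $p\to\infty$ gives the number of edges.

\begin{theorem}[Keevash--Lenz--Mubayi \cite{KLM}]\label{thm:KLM}
For $p>1$ and $n\ge n_0(k,t,p)$, the $t$-stars are the only $t$-intersecting subfamilies of $\binom{[n]}k$ with maximum $p$-spectral radius.
\end{theorem}

The same authors raised the question of removing the assumption on $n$.

\begin{problem}\label{prob}
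Given $p>1$, find the $t$-intersecting subfamilies of $\binom{[n]}k$ with maximum $p$-spectral radius for all $n$, $k$ and $t$.
\end{problem}

Recent work has concentrated on $p=k$. For this exponent, Cao, Lu, and Zhang \cite{CLZ} determined when the star is extremal, settled the case $t=1$, and conjectured a complete intersection theorem. Bu, Feng, Lu, and Lu \cite{BFLL} found the best families not contained in a star for $t\le k-2$ and $n\ge100\cdot2^kk^7$; see also Fang, Gao, and Chang \cite{FGC}. Lagrangians of $1$-intersecting families were treated by Hefetz and Keevash \cite{HK} and by Bene Watts, Norin, and Yepremyan \cite{BNY}.

Our main result applies to any fixed $p>1$, uniformly in $k$.

\begin{theorem}\label{thm:main}
For every $p_0>1$ there is a constant $C$ with the following property. Let $p\ge p_0$, and suppose that at least one of the following holds:
\begin{itemize}
\item[\rm(i)] $p\cdot\min\{t-1,\ n-2k+t-1\}\ge C$;
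\item[\rm(ii)] $n\ge t+1+3^{p/(p-1)}(k-t)$.
\end{itemize}
Then every $t$-intersecting family $\F\subseteq\binom{[n]}k$ satisfies
\[
\lambda_p(\F)\le\max_{0\le r\le k-t}\lambda_p(\A_r),
\]
with equality if and only if $\F$ is isomorphic to a Frankl family attaining the maximum.
\end{theorem}

For fixed $p$, this solves Problem~\ref{prob} unless $t$ or $n-(2k-t)$ is bounded. For $p$ larger than an absolute constant, it covers all $t\ge2$ and all $n\ge2k-t+2$. It also yields the order of the threshold in Theorem~\ref{thm:KLM}.

\begin{corollary}\label{cor:star}
Let $p>1$ and $t\ge2$. The $t$-stars are the only extremal families if $n>t+1+(t+1)^{p/(p-1)}(k-t)$, and they are not extremal if $n\le t+(t/15)^{p/(p-1)}(k-t)$.
\end{corollary}

The proof starts from the generating-set and pushing--pulling exchanges of Ahlswede and Khachatrian \cite{AK,AK2}; see Filmus \cite{Filmus} for a version with a biased measure. The idea of exchanging all boundary layers at once while redistributing the weight of the last vertex comes from \cite{BNY,CLZ}.

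For fixed $p$ these exchanges meet an obstacle. When $t$ and $n-2k+t$ are much smaller than $\sqrt n$, the coordinates of an optimal vector may differ by a relative amount of order $n^{-1/2}$, which outweighs what an exchange gains. We combine three exchanges and follow each by a change of two coordinates. In a suitable combination the large losses cancel, and the much smaller combinatorial gain survives (Lemma~\ref{lem:key}).

Section~\ref{sec:prelim} contains the spectral tools. Section~\ref{sec:cells} decomposes an extremal family and introduces the exchanges. Theorem~\ref{thm:main} and Corollary~\ref{cor:star} are proved in Section~\ref{sec:proof}.

\section{Spectral preliminaries}\label{sec:prelim}

Throughout, $p>1$ and
\[
\tau=t-1,\qquad D=n-2k+t-1,\qquad\text{so that}\qquad 2k=n+\tau-D.
\]
A $t$-intersecting family is \textit{extremal} if it maximizes $\lambda_p$, and \textit{maximal} if it is so under inclusion. A nonzero vector $x\ge0$ is \textit{optimal} for $\F$ if it maximizes $P_\F(x)/\|x\|_p^k$. Two vertices are \textit{twins} if their transposition preserves $\F$. The first lemma is the strict form of a symmetrization in \cite{KLM}.

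\begin{lemma}\label{lem:twins}
In an optimal vector of a nonempty family, twins have equal weights.
\end{lemma}

\begin{proof}
For twins $i,j$, write $P_\F=P_0+(x_i+x_j)P_1+x_ix_jP_2$, where $P_0,P_1,P_2$ involve neither variable. Suppose $x_i>x_j$. Then $P_1+P_2>0$, since otherwise we could set $x_i=0$ and reduce the norm at no cost. Replacing $x_i,x_j$ by their $p$th power mean preserves the norm and strictly increases both $x_i+x_j$ and $x_ix_j$, a contradiction.
\end{proof}

A family is \textit{shifted} if replacing a vertex of an edge by a smaller vertex outside that edge always gives an edge. The usual shifting operations preserve the $t$-intersecting property \cite{Frankl}.

\begin{lemma}\label{lem:reduction}
Suppose that some extremal family is not isomorphic to a Frankl family. Then there is a shifted, maximal, extremal family $\F$ that is not a Frankl family and has an optimal vector with $x_1\ge\dots\ge x_n>0$.
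\end{lemma}

\begin{proof}
Let $\F_0$ be the given family, labelled so that it has a nonincreasing optimal vector $x$. Apply shifts and add edges until a shifted maximal family $\F$ is reached. No step decreases the polynomial at $x$. By extremality, $x$ is optimal for $\F$, no shift changes the weight $x^F$ of an edge, and all added edges have weight zero.

We claim that $x>0$ unless $\F=\A_{k-t}$. If $\F\ne\A_{k-t}$, some edge is not contained in $[2k-t]$, so $[k-1]\cup\{j\}\in\F$ for $k\le j\le2k-t+1$. An edge meeting $[k-1]$ in fewer than $t$ vertices would contain $t-1$ vertices of $[k-1]$ and all these $k-t+2$ values of $j$, which is impossible. By maximality, $[k-1]\cup\{j\}\in\F$ for every $j\ge k$. Since $x_k>0$, we get $\partial_jP_\F(x)>0$ for these $j$, and as $p>1$ this forces $x_j>0$.

Suppose that $\F=\A_r$. By Lemma~\ref{lem:twins}, $x$ is constant on $[t+2r]$ and on its complement. The two values differ by the Lagrange condition, because $\A_r$ is not regular. By the claim, all edges of $\A_r$ have positive weight, and the weight of a $k$-set determines whether it lies in $\A_r$. Hence no edge was added and $\F_0=\A_r$, a contradiction.
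\end{proof}

Given an extremal family $\F$, scale an optimal vector so that $\sum_ix_i^p=k$. For \emph{every} $k$-set $F$ and every $z\in\mathbb R_{\ge0}^n$, put
\[
w(F)=x^F/P_\F(x),\qquad w_z(F)=w(F)z^F,
\]
and extend both additively to families. The restriction of $w$ to $\F$ is a probability measure $\PP$. Let $I_i$ be the indicator of $i\in F$, and let $\pi_i=\EE I_i$. We write $d(\mathcal E)=|\mathcal E|/\binom nk$ for the density of a family $\mathcal E$.

\begin{lemma}\label{lem:basic}
We have $\pi_i=x_i^p$. For every $t$-intersecting $\G$, every $z\ge0$, every $S\subseteq[n]$ and every $\mathcal E\subseteq\binom{[n]}k$,
\begin{align}
w_z(\G)&\le\exp\Big(\frac1p\sum_i\pi_i(z_i^p-1)\Big),\label{eq:master}\\
\operatorname{Var}|F\cap S|&\le p\,\EE|F\cap S|,\label{eq:var}\\
d(\G)\,w(\mathcal E)&\le d(\mathcal E)^{1-1/p}.\label{eq:holder}
\end{align}
\end{lemma}

\begin{proof}
By the Lagrange condition, $\pi_i$ is proportional to $x_i^p$, and both sum to $k$. Extremality gives $w_z(\G)\le(\frac1k\sum_i\pi_iz_i^p)^{k/p}$, which implies \eqref{eq:master}. Take $\G=\F$, with $z_i=e^y$ on $S$ and $z_i=1$ elsewhere. Comparing the terms of order $y^2$ gives \eqref{eq:var}. Finally, the inequalities of H\"older and Maclaurin give $P_{\mathcal E}(x)\le d(\mathcal E)^{1-1/p}\binom nk(k/n)^{k/p}$, as in \cite{KLM}. Testing $\G$ on the constant vector gives $P_\F(x)\ge|\G|(k/n)^{k/p}$, and \eqref{eq:holder} follows.
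\end{proof}

From now on, $\F$ and $x$ are as in Lemma~\ref{lem:reduction}, and we seek a contradiction. For $i<j$, let $\D_{ij}$ be the set of edges that contain $i$, avoid $j$, and leave $\F$ when $i$ is replaced by $j$. If $\varphi\ge0$ is a function on $k$-sets that is invariant under transposing $i$ and $j$, then shiftedness gives
\begin{equation}\label{eq:swap}
\EE[\varphi;\D_{ij}]=\EE[\varphi I_i(1-I_j)]-\frac{x_i}{x_j}\EE[\varphi I_j(1-I_i)]\le\EE[\varphi(I_i-I_j)].
\end{equation}
In particular, $x_i>x_j$ if $i$ and $j$ are not twins. With $y=x_i/x_j$, we also obtain
\begin{equation}\label{eq:kkt}
\PP(\D_{ij})=(y^p-y)\pi_j+(y-1)\EE[I_iI_j].
\end{equation}

\section{Cell decomposition and exchanges}\label{sec:cells}

We first describe $\F$ near its first and last twin classes. We then find what the exchanges at these two ends imply about $x$.

\subsection{Cells and blocks}

Since $\F$ is shifted, its twin classes are intervals. There are at least two, because $\F\ne\binom{[n]}k$. Write the first as $[u-1]$ and the last as $[v+1,n]$.

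\begin{lemma}
We have $u<v$.
\end{lemma}

\begin{proof}
Otherwise membership in $\F$ depends only on the pair $(|F\cap[u-1]|,|F\cap[u]|)$. These pairs form a chain, so by shiftedness $\F=\{F:|F\cap[m]|\ge j\}$ for some $m$ and some $j\le\min\{m,k\}$. The $k$-set $[t-1]\cup\{t+1,t+3,\dots,2k-t+1\}$ is not an edge, since it meets its shift $[t-1]\cup\{t,t+2,\dots,2k-t\}$ in only $t-1$ vertices. Hence $2j\ge m+t$. This gives $\F\subseteq\A_{m-j}$, and equality holds by maximality, a contradiction.
\end{proof}

Call $H=[u]$ the \textit{head} and $T=[v,n]$ the \textit{tail}. Put $M=[u+1,v-1]$ and
\[
\mu=|H|,\quad\nu=|T|,\quad h_0=\frac{\mu-\tau}2,\quad\ell_0=\frac{\nu-D}2,\quad
\xi=\frac{x_1}{x_u}>1,\quad\eta=\frac{x_v}{x_n}>1.
\]
For a $k$-set $F$, write $h=|H\setminus F|$ and $\ell=|T\cap F|$.

Complementing all sets, reversing the order of $[n]$ and inverting the vertex weights turns $\F$ into a shifted maximal $(D+1)$-intersecting family with the same $w$. This interchanges $(\tau,u,\mu,h,\xi)$ with $(D,v,\nu,\ell,\eta)$. We call the statement obtained by this interchange the \textit{dual} statement. The $p$-norm is not preserved, so estimates involving the norm will be checked on both sides.

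A \textit{tail cell} consists of all $k$-sets with a given trace $F\setminus T$, and its \textit{level} is $\ell$. We say that it contains or avoids $u$ if its trace does. A tail cell that meets $\F$ is either \textit{full} (contained in $\F$) or \textit{partial}. In the latter case $1\le\ell\le\nu-1$, and its edges are exactly its members containing $v$. Dually, a \textit{head cell} is given by $F\setminus H$ and has level $h$, and the edges of a partial head cell are its members avoiding $u$. Partial cells of both kinds exist. Note that $\D_{vn}$ consists of the edges in partial tail cells that avoid $n$, and $\D_{1u}$ of the edges in partial head cells that contain $1$.

Two cells of the same kind, both meeting $\F$, \textit{conflict} if a member of one and a member of the other share fewer than $t$ vertices.

\begin{lemma}\label{lem:conflict}
Two conflicting tail cells are both partial, their traces cover $[n]\setminus T$, and their parameters satisfy
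\[
\ell+\ell'=2\ell_0,\qquad h+h'\ge2h_0.
\]
Dually, two conflicting head cells are both partial, have disjoint traces, and satisfy $h+h'=2h_0$ and $\ell+\ell'\ge2\ell_0$.
\end{lemma}

\begin{proof}
By permuting $T$, either of the two witnessing sets can be made an edge. So neither cell is full. Let $S,S'$ be the traces. Minimizing the intersection over all members, and then over edges, gives
\[
|S\cap S'|+(\ell+\ell'-\nu)^+<t\le|S\cap S'|+1+(\ell+\ell'-\nu-1)^+,
\]
where $y^+=\max\{y,0\}$. Hence $|S\cap S'|=\tau$, and the cells contain edges that share exactly $t$ vertices, one of them $v$. If some $i<v$ lay in neither edge, shifting $v$ to $i$ in one of them would reduce the intersection. Thus $S\cup S'=[v-1]$. It follows that $\ell+\ell'=2k-(v-1+\tau)=2\ell_0$ and $|S\cap H|+|S'\cap H|\le\mu+\tau$.
\end{proof}

By maximality, every partial cell has a conflict. Therefore $h_0,\ell_0\ge1$ and partial tail cells have $\ell<2\ell_0$. No tail cell conflicts with itself, as $v-1\ge\mu>\tau$, and the same holds for head cells. A collection of partial cells of one kind is \textit{independent} if no two of them conflict. Completing an independent collection and deleting all cells that conflict with it gives a $t$-intersecting family.

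A \textit{block} consists of all $k$-sets with given $F\cap M$ and given $h$; then $\ell$ is determined. Under $w$ normalized on a block, the events $u\notin F$ and $v\in F$ are independent, with probabilities
\[
\theta_h=\frac{\xi h}{\xi h+\mu-h}\qquad\text{and}\qquad q_\ell=\frac{\eta\ell}{\eta\ell+\nu-\ell}.
\]
They divide the block into four \textit{quarters}. A block is \textit{mixed} if it contains both edges and non-edges. By shiftedness, a mixed block has one of the following types, the last two being reserved for blocks with four nonempty quarters.
\begin{center}
\begin{tabular}{llll}
\hline
type & edges & partial tail cells & partial head cells\\
\hline
$\tU$ & $u\notin F$ & none & all\\
$\tV$ & $v\in F$ & all & none\\
$\tA$ & $u\notin F$ and $v\in F$ & those avoiding $u$ & those containing $v$\\
$\tO$ & $u\notin F$ or $v\in F$ & those containing $u$ & those avoiding $v$\\
\hline
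\end{tabular}
\end{center}
Duality interchanges $\tU$ and $\tV$ and preserves the other two types. Two blocks are \textit{partners} if their traces on $M$ are complementary, $h+h'=2h_0$ and $\ell+\ell'=2\ell_0$.

\begin{lemma}\label{lem:partner}
Every $\tO$ block has a partner of type $\tA$, and its cells conflict only with cells of that partner. Completing any set of $\tO$ blocks and deleting their partners gives a $t$-intersecting family.
\end{lemma}

\begin{proof}
Let $E$ be a non-edge in an $\tO$ block, and let $F$ be any edge with $|E\cap F|<t$; one exists by maximality. The tail cells of $E$ and $F$ conflict, and so do their head cells. By Lemma~\ref{lem:conflict}, the two blocks are partners and both cells of $F$ are partial. The latter forces $F$ to lie in an $\tA$ block. Every conflict involving a cell of the $\tO$ block is witnessed by such a pair $E,F$, which proves the first assertion.

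It remains to compare two non-edges $E,E'$ in $\tO$ blocks. Both contain $u$. Replacing $u$ in $E$ by a vertex of $H\setminus E$ gives an edge $F$ in an $\tO$ block, so $|E\cap E'|\ge|F\cap E'|\ge t$.
\end{proof}

\subsection{Rounding the partial cells}

Set
\[
G_0=\frac{\mu+\tau}{\mu-\tau},\qquad K_0=\frac{\nu+D}{\nu-D},\qquad G=\frac{G_0}\xi,\qquad K=\frac{K_0}\eta,
\]
so that $\theta_{h_0}=1/(1+G)$ and $q_{\ell_0}=1/(1+K)$. Define
\[
\Gamma=\max\Big\{G,\ 1+\frac{G_0-1}{2\xi}\Big\},\qquad
\Gamma'=\max\Big\{K,\ 1+\frac{K_0-1}{2\eta}\Big\}.
\]
Then $1\le\Gamma\le G_0$, and $\Gamma=G$ exactly when $G+1/\xi\ge2$. The dual facts hold for $\Gamma'$.

\begin{lemma}\label{lem:select}
The partial tail cells of level $\ell_0$ contain an independent collection carrying at least a fraction $f=1/(1+\Gamma)$ of their total weight.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:theta}
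1-\theta_{h_0-j}\le\Gamma\,\theta_{h_0+j}\qquad(0\le j\le h_0).
\end{equation}
With $y=j/h_0$ and $\gamma=1/\xi$, this says that
\[
\Gamma(1+y)\big(1+G-(1-\gamma)y\big)-(G+\gamma y)\big(1+G+(1-\gamma)y\big)\ge0.
\]
The left side is concave in $y$. Its values at $0$ and $1$ are $(1+G)(\Gamma-G)$ and $(G+\gamma)(2\Gamma-2-G+\gamma)$, both nonnegative.

For $j\ge0$, put $\phi(j)=f/\theta_{h_0+j}$. This is nonincreasing, with values in $[f,1]$. Let $Z$ be uniform on $[0,1]$, and select partial tail cells of level $\ell_0$ as follows.
\begin{itemize}
\item In a $\tV$ block with $h\ge h_0$, select the cells avoiding $u$ if $Z\le\phi(h-h_0)$.
\item In a $\tV$ block with $h<h_0$, always select the cells avoiding $u$, and select the others if $Z>\phi(h_0-h)$.
\item Select the partial cells in $\tA$ blocks if $Z\le f$, and those in $\tO$ blocks if $Z>f$.
\end{itemize}
Suppose that two selected cells conflict. By Lemma~\ref{lem:partner}, neither lies in an $\tO$ block. By Lemma~\ref{lem:conflict}, one contains $u$, so it has $h<h_0$, and $Z>\phi(h_0-h)$. The other has $h'-h_0\ge h_0-h>0$, so its selection requires $Z\le\phi(h_0-h)$. This is a contradiction.

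The expected selected fraction is $f$ under the first rule. Under the second it is $1-(1-\theta_h)\phi(h_0-h)\ge1-\Gamma f=f$, by \eqref{eq:theta}. Under the third it is $f$ or $1-f\ge f$.
\end{proof}

Suppose that $z_i=1$ outside $T$. Then $w_z$ is proportional to $w$ on the tail cells of any one level. The \textit{tail rounding} for $z$ is the union of
\begin{itemize}
\item all full tail cells and the cells given by Lemma~\ref{lem:select};
\item for each pair of distinct levels with sum $2\ell_0$, all partial cells of one of the two levels, chosen to have the larger total $w_z$-weight.
\end{itemize}
It is $t$-intersecting, and it contains at least a fraction $1/(1+\Gamma)$ of the total $w_z$-weight of the partial cells. The \textit{head rounding} is defined dually, with fraction $1/(1+\Gamma')$.

\begin{prop}\label{prop:exchange}
We have $K<\Gamma$, $G<\Gamma'$ and
\begin{equation}\label{eq:K0}
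(1+K_0)^{1-1/p}\le1+\Gamma<3.
\end{equation}
Moreover, one of the following holds:
\[
\text{\rm(A)}\quad\xi\ge\frac{1+G_0}2,\ \ K\le\frac{2G_0}{1+G_0};\qquad\quad
\text{\rm(B)}\quad\eta\ge\frac{1+K_0}2,\ \ G\le\frac{2K_0}{1+K_0}.
\]
\end{prop}

\begin{proof}
Suppose that a concave function $\chi$ satisfies $w(\mathcal C\cap\F)\le\chi(\ell)w_z(\mathcal C)$ for every partial tail cell $\mathcal C$ of level $\ell$, and that $\chi(\ell_0)\le1/(1+\Gamma)$. Then $\chi(\ell)+\chi(2\ell_0-\ell)\le1$. Hence the cells completed in the tail rounding have $w_z$-weight at least the $w$-weight of all edges in partial tail cells. The inequality is strict if $\chi(\ell_0)<1/(1+\Gamma)$.

First take $z=1$ and $\chi(\ell)=q_\ell$. If $K\ge\Gamma$, the rounding is extremal with optimal vector $x$, and it has $v$ and $n$ as twins. This contradicts Lemma~\ref{lem:twins}. So $K<\Gamma$, and $G<\Gamma'$ follows in the same way.

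If $G\le K$, then $G\le K<1+(G_0-1)/(2\xi)$, which gives (A). If $K<G$, we get (B). In both cases $G,K<2$, and so $\Gamma<2$.

Next choose $z$ to replace the weights on $T$ by their $p$th power mean $\bar x$. This preserves the norm, and no full cell loses weight, by Maclaurin's inequality and the power-mean inequality. With $y=(x_n/\bar x)^p$,
\[
\frac\ell\nu\Big(\frac{x_vx_n^{\ell-1}}{\bar x^\ell}\Big)^p=\frac\ell\nu\big(y+\nu(1-y)\big)y^{\ell-1}\le y^\ell+\ell(1-y)y^{\ell-1}\le1.
\]
Therefore
\begin{equation}\label{eq:equalize}
\frac{w(\mathcal C\cap\F)}{w_z(\mathcal C)}=\frac\ell\nu\cdot\frac{x_vx_n^{\ell-1}}{\bar x^\ell}\le\Big(\frac\ell\nu\Big)^{1-1/p}.
\end{equation}
Taking the right side as $\chi$, extremality gives $\chi(\ell_0)\ge1/(1+\Gamma)$. Since $\nu/\ell_0=1+K_0$, this proves \eqref{eq:K0}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Case (ii) is now immediate. Since $v-1\ge\mu\ge\tau+2$, we have $\ell_0=k-(v-1+\tau)/2\le k-t$. So \eqref{eq:K0} gives
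\[
\frac{n-t-1}{k-t}=2+\frac D{k-t}\le2+\frac D{\ell_0}=1+K_0<3^{p/(p-1)},
\]
contrary to (ii).

If no constant $C$ works in case (i), there is a sequence of pairs $(\F,x)$ as in Lemma~\ref{lem:reduction} with
\[
p\ge p_0,\qquad p\min\{\tau,D\}\to\infty.
\]
Asymptotic notation refers to this sequence, and we pass to subsequences freely. Implicit constants may depend on $p_0$.

\subsection{Reduction to the critical range}

\begin{lemma}\label{lem:critical}
We have $G_0\to1$ and $K_0\to1$.
\end{lemma}

\begin{proof}
Put
\[
\pi_H=\frac{G_0}{1+G_0}=\frac12+\frac\tau{2\mu},\qquad\pi_T=\frac1{1+K_0}=\frac12-\frac D{2\nu}.
\]
By \eqref{eq:K0}, $\pi_T$ is bounded away from $0$. From $2k=n+\tau-D$ and $\mu+\nu\le n$ we get $\pi_T\le k/n\le\pi_H$ and
\begin{equation}\label{eq:outside}
h\ge h_0\ \Rightarrow\ |F\setminus H|\ge\pi_T(n-\mu),\qquad
\ell\ge\ell_0\ \Rightarrow\ |F\setminus T|\le\pi_H(n-\nu).
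\end{equation}
Let $\beta_\ell$ be the probability that $F$ lies in a partial tail cell of level $\ell$. For $\ell\ne\ell_0$, completing these cells and deleting the partial cells of level $2\ell_0-\ell$ gives
\begin{equation}\label{eq:levels}
\beta_{2\ell_0-\ell}\ge\frac{\nu-\ell}{\eta\ell}\,\beta_\ell.
\end{equation}
The factor is at least $1/\eta$ for $\ell<\ell_0$. Using this, its dual, and \eqref{eq:kkt}, we obtain
\begin{equation}\label{eq:mass}
\begin{aligned}
(1+\eta)\PP(\ell\ge\ell_0)&\ge\PP(\D_{vn})\ge(\eta^p-\eta)\pi_n,\\
(1+\xi)\PP(h\ge h_0)&\ge\PP(\D_{1u})\ge(\xi^p-\xi)\pi_u.
\end{aligned}
\end{equation}
The marginals are nonincreasing, so \eqref{eq:outside} gives $\pi_u\ge\pi_T\PP(h\ge h_0)$. Hence $\xi^{p-1}\le1+2/\pi_T=O(1)$, and $G_0<2\xi$ is bounded. Suppose, for a contradiction, that $(G_0,K_0)$ has a limit other than $(1,1)$.

Suppose first that $p\to\infty$. Then $\xi\to1$, and $\lim K_0\le\lim G_0$ by \eqref{eq:K0}. So $\lim G_0>1$ and (A) fails. But (B) gives $G_0\le2G_0/(1+G_0)$ in the limit, which is impossible.

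We may therefore assume that $p$ has a finite limit. Then $\mu,\nu\to\infty$. By \eqref{eq:var}, $|F\cap S|/|S|$ is concentrated around its mean whenever $|S|\to\infty$. For the rest of the proof, $p,\xi,\eta,G_0,K_0,G,K,\Gamma,\Gamma'$ and the marginals stand for their limits, unless they appear in a finite estimate. We claim that
\begin{equation}\label{eq:limits}
\eta>1\ \Rightarrow\ \pi_n=\pi_T,\ \pi_v\le\pi_H;\qquad
\xi>1\ \Rightarrow\ \pi_1=\pi_H,\ \pi_u\ge\pi_T.
\end{equation}
Let $\eta>1$. If $\pi_n<\pi_T$, then \eqref{eq:var} for $S=T\setminus\{v\}$ and Chebyshev's inequality give $\PP(\ell\ge\ell_0)=O(\pi_n/\nu)$, contradicting \eqref{eq:mass}. So $\pi_n\ge\pi_T$. Thus $\eta$ is finite and $\sum_\ell\beta_\ell$ is bounded away from $0$. All but $o(1)$ of this mass lies on levels $(\pi_n+o(1))\nu$. Since $\pi_n\le\pi_H<1$, \eqref{eq:levels} shows that the reflected levels $2\ell_0-\ell$ also have probability bounded away from $0$. Concentration forces $\pi_n=\pi_T$. Also, $\PP(\ell\ge\ell_0)$ is bounded away from $0$, so \eqref{eq:outside} and concentration on $[n]\setminus T$ give $\pi_v\le\pi_H$. For the second implication, $\pi_u=\pi_1/\xi^p\ge\pi_T/\xi^p$ is already positive, and the remaining steps are dual.

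Since $\xi^p=\pi_1/\pi_u$, $\eta^p=\pi_v/\pi_n$ and $\pi_u\ge\pi_v$, it follows from \eqref{eq:limits} that in every case
\begin{equation}\label{eq:product}
(\xi\eta)^p\le\pi_H/\pi_T.
\end{equation}
Put $s=1/p$. We treat the two alternatives of Proposition~\ref{prop:exchange} separately.

\smallskip\noindent\textit{Alternative} (A). Write $\pi=\pi_H$, so that $\xi\ge1/(2-2\pi)$ and $K\le2\pi$. By \eqref{eq:product},
\[
\xi^p\eta^{p-1}\le\pi(K+1/\eta)\le\pi(1+2\pi).
\]
If $\pi=1/2$, this gives $\eta=1$ and $G_0=K_0=1$. So $\pi>1/2$, $\xi>1$ and $\pi_1=\pi$. The display also gives $K+1/\eta\ge1/(2\pi(1-\pi))\ge2$, so $\Gamma'=K\le2\pi$. Moreover, $\pi_u\ge1/(1+2\pi)\ge1-\pi$. Put $y=\pi-\pi_u\in(0,2\pi-1]$.

Raise $x_u$ to $x_1$. In each head cell the sets avoiding $u$ now carry a fraction $h/\mu$ of the weight, and $h/\mu\to1-\pi$ in probability. Edges containing $u$ lie in full head cells. So in the limit the full head cells have new weight at least $\xi\pi_u/\pi=(\pi_u/\pi)^{1-s}$. Counting the edges avoiding $u$, the full and partial cells together have new weight at least $(1-\pi_u)/(1-\pi)$. Applying \eqref{eq:master} to the head rounding gives
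\[
\frac{2\pi}{1+2\pi}\Big(\frac{\pi_u}\pi\Big)^{1-s}+\frac1{1+2\pi}\Big(1+\frac y{1-\pi}\Big)\le e^{sy}.
\]
Using $(\pi_u/\pi)^{1-s}\ge1+(1-s)\log(\pi_u/\pi)$ and $e^{sy}\le1+s(e^y-1)$, we deduce that
\[
\frac y{(1-\pi)(1+2\pi)}\le\max\Big\{\frac{2\pi}{1+2\pi}\log\frac\pi{\pi_u},\ e^y-1\Big\}.
\]
This is false, because
\[
\log\frac\pi{\pi_u}<\frac y{\sqrt{\pi\pi_u}}\le\frac y{2\pi(1-\pi)},\qquad
e^y-1<\frac y{1-y/2}\le\frac y{(1-\pi)(1+2\pi)}.
\]

\smallskip\noindent\textit{Alternative} (B). Write $\pi=\pi_T$, so that $\eta\ge1/(2\pi)$ and $G\le2-2\pi$. By \eqref{eq:product},
\[
\frac12\le\xi^{p-1}\eta^p\pi\le\frac G{1+\xi G}\le\frac{2-2\pi}{3-2\pi}.
\]
If $\pi=1/2$, this gives $\xi=1$ and $G_0=K_0=1$. So $\pi<1/2$, $\eta>1$ and $\pi_n=\pi$. The display gives $1/G+\xi\le2$, whence $G+1/\xi\ge2$ and $\Gamma=G\le2-2\pi$. It also gives
\[
0<y:=\pi_v-\pi\le\frac{(1-2\pi)(2-\pi)}{3-2\pi}\le\frac{2(1-2\pi)}{3-2\pi}\le1-2\pi.
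\]
Lower $x_v$ to $x_n$. As before, the full tail cells have new weight at least $(1-\pi_v)/(1-\pi)$, and the full and partial cells together have new weight at least $(\pi_v/\pi)^{1-s}$. The tail rounding gives
\[
\frac{2-2\pi}{3-2\pi}\Big(1-\frac y{1-\pi}\Big)+\frac1{3-2\pi}\Big(\frac{\pi_v}\pi\Big)^{1-s}\le e^{-sy}.
\]
The same two convexity estimates imply
\[
\min\Big\{\frac{\log(\pi_v/\pi)}{3-2\pi},\ 1-e^{-y}\Big\}\le\frac{2y}{3-2\pi}.
\]
But $\log(\pi_v/\pi)>2y/(2\pi+y)\ge2y$ and $1-e^{-y}>y(1-y/2)\ge2y/(3-2\pi)$, a contradiction.
\end{proof}

\subsection{Estimates in the critical range}

We return to the finite parameters and set
\[
a=\log\xi,\quad b=\log\eta,\quad g=\frac{2\tau}\mu,\quad\kappa=\frac{2D}\nu,\quad\delta=g+\kappa,\quad c=\frac{2p-1}4.
\]
Let $N=\min\{\mu,\nu\}$ and $\eps=\delta+N^{-1/2}$. By Lemma~\ref{lem:critical}, $\delta\to0$. Since $2/N\le\delta/\min\{\tau,D\}$, we have
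\begin{equation}\label{eq:small}
\eps\to0\qquad\text{and}\qquad\eps^2=o(p\delta).
\end{equation}
For a $k$-set or a block, define
\[
\zeta=\eps+\frac{|h-h_0|}\mu+\frac{|\ell-\ell_0|}\nu,\qquad\psi=\frac{h-h_0}\mu-\frac{\ell-\ell_0}\nu.
\]
Partners have equal $\zeta$ and opposite $\psi$. Call a block \textit{central} if $\zeta\le1/10$.

\begin{lemma}\label{lem:estimates}
The following estimates hold.
\begin{itemize}
\item[\rm(i)] The noncentral blocks have total weight $O(\delta^3)$. Moreover, $\pi_i=\frac12+O(\eps)$ for all $i$, and $a,b=O(\eps/p)$.
\item[\rm(ii)] $\sum_{Q\ \mathrm{mixed}}w(Q)\zeta^j=O(\eps^{j+1})$ for $j=0,1,2$.
\item[\rm(iii)] $\PP(\D_{1u})=ca+O(\eps^2)$ and $\PP(\D_{vn})=cb+O(\eps^2)$.
\item[\rm(iv)] Let $0\le s=O(\eps/p)$, let $z_u,z_v\in\{e^s,e^{-s}\}$, and let all other $z_i$ equal $1$. Then every $t$-intersecting $\G$ satisfies
\[
w_z(\G)-w_z(\F)\le cs^2+O(s\eps^2).
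\]
\end{itemize}
\end{lemma}

\begin{proof}
The families $\{h<h_0\}$ and $\{\ell<\ell_0\}$ are $t$-intersecting. Take the one defined by the smaller of $H$ and $T$, which has size $N\le n/2$. We have $k/n=\frac12+O(\delta)$, so for a uniformly random $k$-set the defining threshold is within $O(\delta N)$ of the hypergeometric mean. By Stirling's formula, a value at distance $y=o(N)$ from the mean has probability $\Omega(N^{-1/2})e^{-O(y^2/N)}$. Summing over $\lceil\sqrt N\rceil$ values shows that this family has density at least $e^{-O(\eps^2N)}$.

Hoeffding's inequality \cite{Hoeffding} says that the $k$-sets with $\big||F\cap S|/|S|-k/n\big|\ge y$ have density at most $2e^{-2y^2|S|}$. So \eqref{eq:holder} gives $w(\zeta>y)\le e^{-\Omega(y^2N)}$ whenever $y/\eps$ exceeds a constant. Hence $\EE\zeta^j=O(\eps^j)$ for $j\le3$, and the noncentral blocks have weight $O(N^{-3})=O(\delta^3)$. By symmetry among twins, conditionally on the block and on $I_u,I_v$, both $I_1$ and $I_n$ have mean $\frac12+O(\zeta)$. Thus $\pi_1,\pi_n=\frac12+O(\eps)$. As $\xi^p,\eta^p\le\pi_1/\pi_n$, this proves (i).

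For (ii), let $\varphi(F)$ be the value of $\zeta^j$ computed for the set $F\setminus\{1,u,v,n\}$. Since $1/N\le\eps^2\le\eps\zeta$, we have $\varphi=(1+O(\eps))\zeta^j$. Adding \eqref{eq:swap} for the pairs $(1,u)$, $(u,v)$ and $(v,n)$ gives
\[
\EE[\varphi;\D_{1u}]+\EE[\varphi;\D_{vn}]\le\EE[\zeta^j(I_1-I_n)]+O(\eps^{j+1})=O(\eps^{j+1}),
\]
where the last step uses the conditional means above. In a central mixed block, $\D_{1u}\cup\D_{vn}$ carries at least a fixed positive fraction of the weight. The noncentral blocks contribute $O(\delta^3)$, so (ii) follows.

In a block contained in $\F$, each of $I_1I_u$, $I_uI_v$ and $I_vI_n$ has mean $\frac14+O(\zeta)$. By (ii), their overall means are $\frac14+O(\eps)$. So \eqref{eq:kkt} gives
\[
\PP(\D_{vn})=\tfrac12(p-1)b+\tfrac14b+O(pb\eps)=cb+O(\eps^2),
\]
and the same calculation applies to $\D_{1u}$.

For (iv), write $z_u=e^{s_1}$, $z_v=e^{s_2}$ and $L=1+\pi_us_1+\pi_vs_2$. Up to errors $O(p\eps s^2)=O(s\eps^2)$, the right side of \eqref{eq:master} is $L+\frac p2s^2+\frac18(s_1+s_2)^2$, while $w_z(\F)=L+\frac12s^2+\frac14s_1s_2$. The difference is $cs^2$.
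\end{proof}

\subsection{Three exchanges}

Unless stated otherwise, sums below run over central blocks. The omitted terms always total $O(\delta^3)$.

For an $\tA$ block $Q$, let $m_Q$ be the weight of the non-edges in its partner if it has a partner of type $\tO$, and let $m_Q=0$ otherwise. Lemma~\ref{lem:partner} and extremality give
\[
\Delta_Q:=w(Q\cap\F)-m_Q\ge0.
\]
Put
\[
U=\frac14\sum_{\tU}w(Q),\qquad V=\frac14\sum_{\tV}w(Q),\qquad A=\sum_{\tA}m_Q.
\]

Let $\F_T$ be obtained from $\F$ by completing the partial tail cells that avoid $u$ and deleting those that contain $u$. It is $t$-intersecting by Lemma~\ref{lem:conflict}. This exchange adds the quarter $u,v\notin F$ in each $\tV$ or $\tA$ block, and removes the quarter $u,v\in F$ in each $\tV$ or $\tO$ block. Let $\F_H$ be the result of the dual exchange. The third exchange is that of Lemma~\ref{lem:partner}.

Each quarter of a block $Q$ has weight $(\frac14+O(\zeta))w(Q)$. By Lemma~\ref{lem:estimates}(ii),
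\[
0\ge w(\F_T)-w(\F)=\sum_{\tA}\Delta_Q+O(\eps^2),\qquad
\PP(\D_{vn})=V+A+\frac12\sum_{\tA}\Delta_Q+O(\eps^2).
\]
So $\sum\Delta_Q=O(\eps^2)$. Lemma~\ref{lem:estimates}(iii) and the dual count give
\begin{equation}\label{eq:UVA}
V+A=cb+O(\eps^2),\qquad U+A=ca+O(\eps^2).
\end{equation}

\begin{lemma}\label{lem:key}
We have
\begin{align}
\kappa-g+\frac{UV/c+A\delta}{V+A}&\le o(\delta)\qquad\text{if }b\ge\delta/20,\label{eq:keyT}\\
g-\kappa+\frac{UV/c+A\delta}{U+A}&\le o(\delta)\qquad\text{if }a\ge\delta/20.\label{eq:keyH}
\end{align}
\end{lemma}

\begin{proof}
Assume $b\ge\delta/20$. By \eqref{eq:small} and \eqref{eq:UVA}, $V+A=(1+o(1))cb$. Also, each of
\[
b\eps^2,\qquad\delta\eps^2,\qquad a\eps^3=O(\eps^4/p),\qquad\delta^3
\]
is $o(pb\delta)$. By Lemma~\ref{lem:estimates}, all errors below are of these forms.

\smallskip\noindent\textit{Step 1: the exchange $\F_T$.}
Take $z_u=z_v=e^{-b}$. The derivative of $\theta_h$ with respect to $\log\xi$ is $\frac14-(\theta_h-\frac12)^2$, and likewise for $q_\ell$. Integrating from $\xi=1$ and from $\eta=1$ gives
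\[
\theta_h=\frac h\mu+\frac a4+O(a\zeta^2),\qquad q_\ell=\frac\ell\nu+\frac b4+O(b\zeta^2).
\]
Since $h/\mu-\ell/\nu=\psi+(\kappa-g)/4$, a $\tV$ block contributes to $w_z(\F_T)-w_z(\F)$ the amount
\[
w(Q)\big(\theta_h(1-q_\ell)-e^{-2b}(1-\theta_h)q_\ell\big)
=w(Q)\Big(\frac{a+b+\kappa-g}4+\psi+O(b\zeta+a\zeta^2)\Big).
\]
Now let $Q$ be an $\tA$ block of level $\ell$, and put $\ell'=2\ell_0-\ell$. Together with its $\tO$ partner, if there is one, it contributes
\[
(m_Q+\Delta_Q)\frac{\nu-\ell}{\eta\ell}-m_Q\frac{\ell'}{\eta(\nu-\ell')}
=\Delta_Q\frac{1-q_\ell}{q_\ell}+m_Q\frac{\nu D}{\eta\ell(\nu-\ell')}.
\]
The last term is $2\kappa m_Q(1+O(\zeta))$. Thus Lemma~\ref{lem:estimates}(iv) gives
\begin{equation}\label{eq:step1}
V(a+b+\kappa-g)+2\kappa A+\sum_{\tV}w(Q)\psi+\sum_{\tA}\Delta_Q\frac{1-q_\ell}{q_\ell}\le cb^2+o(pb\delta).
\end{equation}

\smallskip\noindent\textit{Step 2: the term involving $\psi$.}
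Fix $y>0$ and levels $\ell,\ell'\ge1$ with $\ell+\ell'=2\ell_0$. For the moment we include noncentral blocks. Let $\mathcal I$ be the collection of partial tail cells of level $\ell$ in $\tV$ or $\tO$ blocks with $\psi\le-y$. Let $\mathcal J$ be the collection of partial tail cells of level $\ell'$ in $\tV$ or $\tA$ blocks with $\psi\ge y$.

Conflicting tail cells satisfy $\psi+\psi'\ge0$. So, by Lemmas~\ref{lem:conflict} and~\ref{lem:partner}, $\mathcal I$ is independent and all its conflicts lie in $\mathcal J$. Extremality gives $(1-q_\ell)w(\mathcal I)\le q_{\ell'}w(\mathcal J)$. Since
\[
1-q_\ell\ge\frac{\nu-\ell}{\eta\nu}\ge\frac{\ell'}{\eta\nu}\ge\frac{q_{\ell'}}{\eta^2},
\]
we get $w(\mathcal I)\le e^{2b}w(\mathcal J)$.

Sum this over $\ell$ and integrate over $y>0$. The partial tail cells in an $\tA$ block $Q$ of level $\ell$ have total weight $(m_Q+\Delta_Q)/q_\ell$. Those in its $\tO$ partner have total weight $m_Q/(1-q_{\ell'})$. Therefore
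\[
\sum_{\tV}w(Q)\psi\ge-\sum_{\tA}\psi^+\Big(\frac{m_Q+\Delta_Q}{q_\ell}-\frac{m_Q}{1-q_{\ell'}}\Big)-O(b\eps^2+\delta^3).
\]
As $q_\ell+q_{\ell'}\ge(\ell+\ell')/\nu=1-\kappa/2$, we have $1/q_\ell-1/(1-q_{\ell'})\le O(\kappa)$ in central blocks. So the terms involving $m_Q$ cost at most $O(\delta\eps^2)$, and \eqref{eq:step1} becomes
\begin{equation}\label{eq:step2}
V(a+b+\kappa-g)+2\kappa A+\sum_{\tA}\rho_Q\Delta_Q\le cb^2+o(pb\delta),
\end{equation}
where $\rho_Q=(1-q_\ell-\psi^+)/q_\ell$. In central blocks, $\rho_Q>0$ and $\rho_Q=1+O(\zeta)$.

\smallskip\noindent\textit{Step 3: the exchange of partners.}
Put $\alpha=A/c=O(b)$, and take $z_u=e^\alpha$ and $z_v=e^{-\alpha}$. Apply the exchange of Lemma~\ref{lem:partner} to those central pairs with $\Delta_Q<2\alpha m_Q$. Each such pair increases $w_z$ by
\[
e^\alpha m_Q-e^{-\alpha}(m_Q+\Delta_Q)\ge2\alpha m_Q-\Delta_Q.
\]
By Lemma~\ref{lem:estimates}(iv), $\sum(2\alpha m_Q-\Delta_Q)^+\le c\alpha^2+O(b\eps^2)$. Consequently
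\begin{equation}\label{eq:step3}
\sum_{\tA}\rho_Q\Delta_Q\ge\sum_{\tA}\rho_Q\min\{\Delta_Q,2\alpha m_Q\}\ge2\alpha A-c\alpha^2-O(b\eps^2)=\alpha A-O(b\eps^2).
\end{equation}

\smallskip\noindent\textit{Step 4: cancellation.}
Insert \eqref{eq:step3} into \eqref{eq:step2} and use $cb^2=b(V+A)+O(b\eps^2)$. This gives
\[
Va-A(b-\alpha)+(V+A)(\kappa-g)+A\delta\le o(pb\delta).
\]
By \eqref{eq:UVA}, $A(b-\alpha)=\alpha V+O(b\eps^2)$ and $V(a-\alpha)=UV/c+O(b\eps^2)$. So the first two terms equal $UV/c+O(b\eps^2)$. Dividing by $V+A$ proves \eqref{eq:keyT}.

For \eqref{eq:keyH}, apply Lemma~\ref{lem:estimates}(iv) to $\F_H$ with $z_u=z_v=e^a$. The added sets contain $u$ and $v$, and the removed sets contain neither. After division by $e^{2a}$ we get
\[
w(\F_H\setminus\F)-e^{-2a}w(\F\setminus\F_H)\le ca^2+O(a\eps^2).
\]
This is the dual of the inequality used in Step 1. Steps 2 and 4 now dualize, and Step 3 is unchanged except that $\alpha=O(a)$.
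\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}.]
It remains to reach a contradiction in case (i). Note that $\log G_0=g+o(\delta)$ and $\log K_0=\kappa+o(\delta)$. If $b\ge\delta/20$, then $\kappa-g\le o(\delta)$ by \eqref{eq:keyT}. If $b<\delta/20$, then $K<\Gamma\le G_0$ gives $\kappa-g\le\delta/20+o(\delta)$. Together with the dual bounds, this shows that
\[
|g-\kappa|\le\delta/20+o(\delta).
\]
Alternative (A) of Proposition~\ref{prop:exchange} gives $a\ge g/2-o(\delta)$ and $b\ge\kappa-g/2-o(\delta)$, and (B) gives the dual inequalities. In either case, eventually $a,b\ge\delta/5$. So we may add \eqref{eq:keyT} and \eqref{eq:keyH}:
\[
\Big(\frac{UV}c+A\delta\Big)\Big(\frac1{V+A}+\frac1{U+A}\Big)\le o(\delta).
\]
By symmetry, assume $V\le U$. If $A\ge V$, the left side is at least $\delta/2$. If $A<V$, it is at least
\[
\frac U{2c}\ge\frac{U+A}{4c}=(1+o(1))\frac a4\ge(1+o(1))\frac\delta{20}.
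\]
Both cases are impossible. Hence every extremal family is isomorphic to a Frankl family.
\end{proof}

We finish by comparing the star with the other candidates.

\begin{proof}[\bf Proof of Corollary \ref{cor:star}.]
Assume the lower bound on $n$. By Theorem~\ref{thm:main}(ii), it suffices to show that $\A_r$ is not extremal for $r\ge1$. An optimal vector of $\A_r$ is constant on $[v]$ and on its complement, where $v=t+2r$. With respect to $T=[v,n]$, the partial tail cells have level $\ell=k-t-r+1$, and
\[
\frac{|T|}\ell=2+\frac D\ell\ge\frac{n-t-1}{k-t}>(t+1)^{p/(p-1)}.
\]
Those avoiding the vertex $1$ are independent and carry a fraction $r/(t+2r-1)\ge1/(t+1)$ of the weight. Complete them, delete the other partial cells, and replace the weights on $T$ by their $p$th power mean. By the calculation giving \eqref{eq:equalize}, the polynomial strictly increases.

Now suppose that $\A_0$ is extremal, and put $y=(k-t)/(n-t)<1/2$. Its marginals are $1$ on $[t]$ and $y$ elsewhere. Apply \eqref{eq:master} to $\A_1$ with $z_{t+1}=z_{t+2}=y^{-1/p}$, keeping only the edges that meet $[t+2]$ in exactly $t+1$ vertices. We get
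\[
e^2\ge(t+2)\frac{\binom{n-t-2}{k-t-1}}{\binom{n-t}{k-t}}\,y^{-1/p}\ge\frac{t+2}2\,y^{1-1/p}.
\]
Since $2e^2<15$, it follows that $1/y>(t/15)^{p/(p-1)}$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} does not settle every case of Problem~\ref{prob}. It leaves out the parameters with $p\min\{t-1,n-2k+t-1\}<C$ and $n<t+1+3^{p/(p-1)}(k-t)$. There the errors in Lemma~\ref{lem:key} can be as large as the gain, and a further idea seems to be needed. We have not computed $C$, and we know of no counterexample in the remaining cases.

The families $\A_r$ with $r\ge1$ are not contained in any $t$-star. Whenever one of them attains the maximum in Theorem~\ref{thm:main}, the theorem therefore also solves the $p$-spectral version of the nontrivial problem studied in \cite{BFLL}. By Corollary~\ref{cor:star}, for fixed $p$ and large $t$ this covers ground sets of size up to order $t^{p/(p-1)}(k-t)$, well beyond Wilson's threshold.

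\end{document}
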